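\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Alt}{\bigwedge\nolimits}

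\title{Asymptotic Syzygies of Grassmannians in the Pl\"ucker Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which graded Betti numbers of the Pl\"ucker embedding of $\Gr(k,n)$ are non-zero. Using pairs of opposite Schubert varieties we give an explicit range of non-vanishing in every row of the Betti table, and we complement it with a vanishing theorem in characteristic zero. It follows that almost all entries of the table are non-zero exactly when $\min\{k,n-k\}\to\infty$, and in that case we find almost all of them to leading exponential order. For fixed $k$ we determine which rows are asymptotically full.
\end{abstract}

\maketitle

\setcounter{section}{1}

This paper describes the large-scale shape of the Betti table of a Grassmannian in its Pl\"ucker embedding. Ein and Lazarsfeld proved that when a fixed smooth variety $X$ is embedded by more and more positive line bundles, rows $1,\ldots,\dim X$ of the Betti table become almost entirely non-zero \cite{EL12}. We show that the Betti tables of large Grassmannians fill up in the same way, although the Pl\"ucker line bundle is the least positive ample line bundle available. The exceptions are a band of rows at the top of the table and a band at the bottom.

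To be precise, fix integers $2\leq k\leq w$, and put $n=k+w$ and $N=\binom{n}{k}$. Since $\Gr(k,n)\cong\Gr(n-k,n)$, the assumption $k\leq w$ costs nothing. Let $R$ be the homogeneous coordinate ring of $\Gr(k,n)\subset\PP^{N-1}$ over a field $\K$, and let
\[
K_{p,q}(k,n)=\Tor_p^{\Sym R_1}(R,\K)_{p+q}.
\]
The dimension of this vector space is the entry in column $p$ and row $q$ of the Betti table. The table occupies the rectangle $0\leq p\leq c$, $0\leq q\leq r$, where
\[
c=N-kw-1\qquad\text{and}\qquad r=(k-1)(w-1),
\]
and it is symmetric under $(p,q)\mapsto(c-p,r-q)$. As in \cite{EY18}, we measure how full a row is by
\[
\rho_q(k,n)=\frac{\#\{p \mid K_{p,q}(k,n)\neq0\}}{N}.
\]

\begin{question}\label{quest:main}
As $n\to\infty$, what proportion of the graded Betti numbers of $\Gr(k,n)$ are non-zero, and for which rows does $\rho_q(k,n)$ tend to $1$?
\end{question}

When $k=2$ the Pl\"ucker ideal is generated by Pfaffians, and its resolution in characteristic zero is known \cite{JPW81,GKR07}. Row $q$ is non-zero precisely for $\binom{q+1}{2}\leq p\leq c-\binom{r-q+1}{2}$. Hence if $q/n\to\tau$ then $\rho_q(2,n)\to2\tau(1-\tau)$, and no row is asymptotically more than half full.

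For $k\geq3$, finding the minimal free resolution of the Pl\"ucker ideal is a long-standing open problem. The results of \cite{Man96,EL12,EEL16,Par22} give information about powers of the Pl\"ucker bundle, but they do not answer Question~\ref{quest:main}. We know of no earlier result showing that a positive proportion of any row is non-zero. Our main theorem gives a range of non-vanishing in each row. Here and below, $\lambda$ runs over the $N$ partitions that fit in a rectangle with $k$ rows and $w$ columns.

\begin{theoremalpha}\label{thm:main}
Let $\K$ be any field. Fix integers $1\leq u\leq k-1$ and $u(u-1)\leq q\leq u(w-1)$. Let $\mu$ be the partition of $q+u$ into $u$ parts that differ by at most one, and let $\nu$ be obtained from $\mu$ by repeating its smallest part. Set
\[
p_0=\#\{\lambda\mid\lambda\subseteq\nu\}-|\nu|-1\qquad\text{and}\qquad p_1=\#\{\lambda\mid\lambda\not\supseteq\mu\}-|\mu|.
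\]
Then $p_0\leq p_1$, and for all $p_0\leq p\leq p_1$ we have
\[
\dim K_{p,q}(k,n)\geq\binom{p_1-p_0}{p-p_0}>0.
\]
\end{theoremalpha}

Every row $1\leq q\leq r$ is covered, since one may take $u=\lceil q/(w-1)\rceil$.

\begin{example}
Let $k=3$, and consider the middle row $q=n-4$. With $u=1$ we have $\mu=(w)$ and $\nu=(w,w)$, so
\[
K_{p,n-4}(3,n)\neq0\qquad\text{for}\qquad\binom{n-3}{2}\leq p\leq c-\binom{n-3}{2}.
\]
As $c\sim n^3/6$, this row is asymptotically full.
\end{example}

In the other direction we prove the following.

\begin{theoremalpha}\label{thm:vanishing}
Suppose $\K$ has characteristic zero and $K_{p,q}(k,n)\neq0$.
\begin{enumerate}
\item If $q\leq w$, then $\displaystyle p+q\leq N-\Big(1-\frac{q}{w+1}\Big)^2N$.
\item If $q=(u-1)(n-1)+t$ with $u,t\geq1$, then $\displaystyle p+q\geq\frac{t^{u+1}}{k^{2u+1}}$.
\end{enumerate}
\end{theoremalpha}

These two theorems answer the first half of Question~\ref{quest:main} up to a constant factor in the proportion of zeros. Write
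\[
q^*=\min\{q,r-q\}\qquad\text{and}\qquad\varepsilon_q=\Big(\frac{k}{n}\Big)^{\lfloor q^*/(w-1)\rfloor}.
\]
Because $k/n\leq1/2$, the number $\varepsilon_q$ decays exponentially as $q$ moves away from the top and bottom of the table.

\begin{corollaryalpha}\label{cor:main}
Let $3\leq k\leq n/2$ and $0\leq q\leq r$. All constants below are absolute.
\begin{enumerate}
\item Over any field, $\rho_q(k,n)\geq1-2\varepsilon_q-O(1/n)$.
\item In characteristic zero, the proportion of entries of the Betti table that are zero lies between $C_1/k$ and $C_2/k$ for some constants $C_1,C_2>0$. In particular it tends to $0$ if and only if $k\to\infty$.
\item Over any field, along any sequence of triples $(k,n,q)$ with $k\to\infty$ and $\varepsilon_q\to0$, we have
\[
\log\big(1+\dim K_{p,q}(k,n)\big)=\log\binom{N}{p}+o(N)\qquad\text{uniformly for }0\leq p\leq c.
\]
\end{enumerate}
\end{corollaryalpha}

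For fixed $k$ they also answer the second half. There is a sharp threshold at $q^*\sim n$, and the order of magnitude of the first non-zero column jumps whenever $q/n$ passes an integer.

\begin{corollaryalpha}\label{cor:fixed}
Suppose $\K$ has characteristic zero. Fix $k\geq3$, let $n\to\infty$, and let $0\leq q\leq r$ vary so that $q/n\to\tau$. Put $\alpha=\min\{\tau,k-1-\tau\}$.
\begin{enumerate}
\item We have $\rho_q(k,n)\to1$ if and only if $\alpha\geq1$, and $\rho_q(k,n)\to0$ if and only if $\alpha=0$. For $\alpha\leq1$,
\[
\alpha^k\leq\liminf\rho_q(k,n)\leq\limsup\rho_q(k,n)\leq1-(1-\alpha)^2.
\]
\item If $\tau$ is not an integer, then the least $p$ with $K_{p,q}(k,n)\neq0$ lies between two positive constant multiples of $n^{\lceil\tau\rceil+1}$.
\end{enumerate}
\end{corollaryalpha}

We prove Theorem~\ref{thm:main} by writing down Koszul cycles $\zeta\otimes f$ in an Artinian reduction of $R$, where each factor of $\zeta$ annihilates $f$. This technique is due to Ein, Erman, and Lazarsfeld \cite{EEL16}. Our regular sequence consists of the sums of all Pl\"ucker coordinates of a given weight. Bruce used the analogous non-monomial sequence to carry the technique over to products of two projective spaces, and detected her cycles by restricting to smaller products \cite{Bru19}.

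In both of those papers $f$ is a monomial whose annihilators are found directly. On a Grassmannian the straightening relations get in the way of this. We instead obtain $f$ by linkage from the canonical module of a Schubert variety, so that it has many annihilators by construction. A second element $f^*$, obtained from an opposite Schubert variety, certifies that our cycles are not boundaries. The main point is that $ff^*\neq0$ when the two Schubert varieties meet in a linear space and the degrees are complementary. The use of subvarieties and duality to produce syzygies goes back to the secant constructions of \cite{EL12}.

Theorem~\ref{thm:vanishing} comes from an induction on $k$, in which we filter the syzygy bundle on a flag variety and apply Bott's theorem. Related inductions on products of projective spaces appear in \cite{Rai16,Par22}.

We do not determine the exact endpoints of the rows, and the ranges in Theorem~\ref{thm:main} are not sharp in general. In particular, the limit in Corollary~\ref{cor:fixed}(1) remains unknown for $0<\alpha<1$. When $k$ grows with $n$ we give a sufficient condition and a necessary condition for a row to be full, but they do not coincide.

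In \S\ref{sec:set-up} we collect the facts we need about Schubert varieties, and in \S\ref{sec:reg-seq} we pass to an Artinian reduction. The criterion for non-vanishing is in \S\ref{sec:criterion}, and the elements that satisfy it are built in \S\ref{sec:special}. The induction behind the vanishing theorem is in \S\ref{sec:bott}. All four results are deduced in \S\ref{sec:proofs}.

\section*{Notation}
Betti numbers do not change under field extension, so we assume that $\K$ is algebraically closed. We identify a partition with its set of boxes $(i,j)$, where $i\geq1$ is the row and $j\geq1$ is the column, and we order boxes componentwise. The full rectangle is $\Pi=(w^k)$. For $\mu,\nu\subseteq\Pi$ we put
\[
N^{\nu}=\#\{\lambda\mid\lambda\subseteq\nu\}\qquad\text{and}\qquad N_{\mu}=\#\{\lambda\mid\mu\subseteq\lambda\subseteq\Pi\}.
\]
The Schur functor of a partition $\gamma$ is $\bS_\gamma$.

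\section{Background and Set Up}\label{sec:set-up}

Let $E$ be a vector space of dimension $n$, let $G=\Gr(k,n)$ parametrize its $k$-dimensional quotients, and let $L$ be the Pl\"ucker bundle. Then $R=\bigoplus_tH^0(G,L^t)$, and $R_1=\Alt^kE$ has a basis of Pl\"ucker coordinates $x_\lambda$ with $\lambda\subseteq\Pi$. Define
\[
I^{\nu}=\langle x_\lambda\mid\lambda\not\subseteq\nu\rangle\qquad\text{and}\qquad I_{\mu}=\langle x_\lambda\mid\lambda\not\supseteq\mu\rangle.
\]
We use the following classical facts, which hold in every characteristic \cite{Hoc73,BV88}.
\begin{enumerate}
\item[(F1)] The ring $R$ is a Gorenstein domain of dimension $kw+1$ with canonical module $R(-n)$.
\item[(F2)] The ring $R/I^{\nu}$ is a Cohen--Macaulay domain of dimension $|\nu|+1$. Its degree $t$ part has a basis of monomials $x_{\lambda^1}\cdots x_{\lambda^t}$ with $\lambda^1\subseteq\cdots\subseteq\lambda^t\subseteq\nu$. It defines a Schubert variety $X^{\nu}$, in which the open cell $\{x_\nu\neq0\}$ is one orbit of a Borel subgroup. These cells cover $G$.
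\item[(F3)] Likewise $R/I_\mu$ is a Cohen--Macaulay domain of dimension $kw-|\mu|+1$, with a basis indexed by chains $\mu\subseteq\lambda^1\subseteq\cdots\subseteq\lambda^t$. It defines a Schubert variety $X_\mu$ for the opposite Borel subgroup, with open cell $\{x_\mu\neq0\}$.
\end{enumerate}
By (F1) the minimal free resolution of $R$ is self-dual, with length $c$ and regularity $kw+1-n=r$. Thus
\begin{equation}\label{eq:duality}
K_{p,q}(k,n)\cong K_{c-p,r-q}(k,n)^*.
\end{equation}

We also use the usual description of canonical modules by linkage \cite[\S3.3, \S3.6]{BH98}. Suppose that $R/I$ is Cohen--Macaulay of codimension $m$ in $R$, and that $\bg\subset I$ is a regular sequence of $m$ linear forms. Then $R/\langle\bg\rangle$ is Gorenstein with canonical module $(R/\langle\bg\rangle)(m-n)$, and so
\begin{equation}\label{eq:linkage}
\omega_{R/I}\cong\frac{\langle\bg\rangle:I}{\langle\bg\rangle}\,(m-n).
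\end{equation}

\begin{lemma}\label{lem:canonical}
Let $h\geq1$.
\begin{enumerate}
\item If $i+j\leq h$ for every box of $\nu$, then $(\omega_{R/I^{\nu}})_h\neq0$.
\item If $i+j\geq n+2-h$ for every box of $\Pi\setminus\mu$, then $(\omega_{R/I_\mu})_h\neq0$.
\end{enumerate}
In each case the elements of degree $h$ generate the canonical module at every point of the cone over the open cell.
\end{lemma}

\begin{proof}
By (F2), $\dim(R/I^{\nu})_t$ is the number of order-preserving maps $\nu\to\{0,\ldots,t\}$. Combining the formula for the Hilbert series of a canonical module \cite[\S4.4]{BH98} with reciprocity for order polynomials \cite[\S3.15]{Sta12}, we see that $\dim(\omega_{R/I^{\nu}})_h$ is the number of strictly order-preserving maps $\nu\to\{1,\ldots,h-1\}$. One such map is $(i,j)\mapsto i+j-1$. This proves (1). Part (2) follows in the same way from the map $(i,j)\mapsto i+j-(n+1-h)$ on $\Pi\setminus\mu$.

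Let $\omega$ be either canonical module, and let $\omega'\neq0$ be the submodule generated by $\omega_h$. Since $\omega$ is torsion-free of rank one, the support of $\omega/\omega'$ defines a proper closed subset of the Schubert variety. The graded module $\omega$ is unique up to isomorphism, so this subset is stable under the Borel subgroup. It therefore misses the dense orbit.
\end{proof}

\section{A Regular Sequence on $\Gr(k,n)$}\label{sec:reg-seq}

We use the standard system of parameters of an algebra with straightening law \cite{DEP82}.

\begin{defn}
For $0\leq t\leq kw$ let $g_t=\sum_{|\lambda|=t}x_\lambda$, and let $A=R/\langle g_0,\ldots,g_{kw}\rangle$.
\end{defn}

\begin{lemma}\label{lem:regular}
The forms $g_0,\ldots,g_{kw}$ are a regular sequence on $R$. Consequently $\dim A_1=c$, and $K_{p,q}(k,n)$ is isomorphic to the homology of the Koszul complex
\begin{equation}\label{eq:koszul}
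\Alt^{p+1}A_1\otimes A_{q-1}\xrightarrow{\ \partial\ }\Alt^{p}A_1\otimes A_{q}\xrightarrow{\ \partial\ }\Alt^{p-1}A_1\otimes A_{q+1}.
\end{equation}
\end{lemma}

\begin{proof}
On the open cell of $X^{\nu}$ we have $g_{|\nu|}=x_\nu\neq0$. So these $kw+1$ forms have no common zero on $G$, and they form a regular sequence because $R$ is Cohen--Macaulay. Reduction modulo a regular sequence of linear forms preserves graded Betti numbers.
\end{proof}

This sequence is compatible with both families of Schubert varieties. Indeed, $g_t\in I^{\nu}$ for $t>|\nu|$, while $g_0,\ldots,g_{|\nu|}$ are linearly independent modulo $I^{\nu}$. Similarly $g_t\in I_\mu$ for $t<|\mu|$, and the other $g_t$ are linearly independent modulo $I_\mu$. Hence
\begin{equation}\label{eq:dimensions}
\dim A_1/(I^{\nu}A)_1=N^{\nu}-|\nu|-1\qquad\text{and}\qquad\dim(I_\mu A)_1=N-N_\mu-|\mu|.
\end{equation}

\section{Non-Vanishing via Complementary Annihilators}\label{sec:criterion}

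The next proposition is a basis-free form of the construction in \cite[\S2]{EEL16}.

\begin{prop}\label{prop:criterion}
Let $U,U'\subseteq A_1$ be subspaces with $U+U'=A_1$, and put $p_0=\dim A_1/U$ and $p_1=\dim U'$. Suppose that $f\in A_q$ and $f^*\in A$ satisfy
\[
U'f=0,\qquad Uf^*=0,\qquad ff^*\neq0.
\]
Then $p_0\leq p_1$, and $\dim K_{p,q}(k,n)\geq\binom{p_1-p_0}{p-p_0}$ for $p_0\leq p\leq p_1$.
\end{prop}

\begin{proof}
Choose $W$ with $U'=W\oplus(U\cap U')$. Then $A_1=W\oplus U$, so $\dim W=p_0$ and $\dim U\cap U'=p_1-p_0$. Let $\delta$ span $\Alt^{p_0}W$. For $\eta\in\Alt^{p-p_0}(U\cap U')$, the element $(\delta\wedge\eta)\otimes f$ is a cycle in \eqref{eq:koszul}, because $U'f=0$.

Using the decomposition $\Alt^pA_1=\bigoplus_i\Alt^iW\otimes\Alt^{p-i}U$, define
\[
\Theta\colon\Alt^pA_1\otimes A_q\longrightarrow\Alt^{p-p_0}U\otimes A
\]
by projecting to the summand with $i=p_0$, deleting $\delta$, and multiplying the last factor by $f^*$. Consider a wedge of $p+1$ vectors, each lying in $W$ or in $U$. If it is non-zero then at most $p_0$ of them lie in $W$. So the only terms of its Koszul differential that land in the summand $i=p_0$ are those in which a vector of $U$ has been removed. Their coefficients lie in $UA$, which is killed by $f^*$. Thus $\Theta$ vanishes on boundaries.

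Finally $\Theta((\delta\wedge\eta)\otimes f)=\eta\otimes ff^*$, which is non-zero for $\eta\neq0$. Hence $\Alt^{p-p_0}(U\cap U')$ injects into the homology of \eqref{eq:koszul}.
\end{proof}

\section{Special Pairs of Schubert Varieties}\label{sec:special}

We will apply Proposition~\ref{prop:criterion} with $U=(I^{\nu}A)_1$ and $U'=(I_\mu A)_1$, for pairs of the following kind.

\begin{defn}
A pair $\mu\subset\nu\subseteq\Pi$ is \textbf{admissible} if $\nu\setminus\mu$ consists of $s\geq1$ boxes in a single row, and there is an integer $h$ such that
\begin{enumerate}
\item $i+j\leq h$ for every box of $\nu$, and
\item $i+j\geq h-s+1$ for every box of $\Pi\setminus\mu$.
\end{enumerate}
The \textbf{weight} of the pair is $q=|\nu|+1-h$.
\end{defn}

Fix an admissible pair for the rest of the section, and set
\[
\fp=I^{\nu}+I_\mu,\qquad\bg'=(g_0,\ldots,g_{|\mu|-1})\subset I_\mu,\qquad\bg''=(g_{|\nu|+1},\ldots,g_{kw})\subset I^{\nu}.
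\]
The lengths of $\bg'$ and $\bg''$ are the codimensions of $X_\mu$ and $X^{\nu}$ in $G$.

\begin{lemma}\label{lem:linear-space}
The ring $R/\fp$ is a polynomial ring in $s+1$ variables, and $\fp A$ is the maximal ideal of $A$. The linear space $Z=X^{\nu}\cap X_\mu$ meets the open cells of both $X^{\nu}$ and $X_\mu$.
\end{lemma}

\begin{proof}
There is exactly one partition $\lambda$ with $\mu\subseteq\lambda\subseteq\nu$ of each size from $|\mu|$ to $|\nu|$. The corresponding $s+1$ coordinates generate $R/\fp$, and each satisfies $x_\lambda\equiv g_{|\lambda|}$ modulo $\fp$. Hence $A/\fp A=\K$. The coordinate points indexed by $\nu$ and by $\mu$ lie in $Z$ and in the respective open cells. In particular $Z$ is non-empty, and since $G$ is smooth it has dimension at least $|\nu|-|\mu|=s$. So the $s+1$ generators of $R/\fp$ are algebraically independent.
\end{proof}

\begin{prop}\label{prop:key}
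If $\mu\subset\nu$ is admissible of weight $q$, then there are $f\in A_q$ and $f^*\in A_{r-q}$ with
\[
I_\mu f=0,\qquad I^{\nu}f^*=0,\qquad ff^*\neq0.
\]
\end{prop}

\begin{proof}
We first choose the two elements. By Lemma~\ref{lem:linear-space} the prime $\fp$ lies in the cones over both open cells, and these cones are smooth away from the vertex. So the local rings $R_\fp$, $(R/I^{\nu})_\fp$, and $(R/I_\mu)_\fp$ are regular, and their canonical modules are cyclic. By Lemma~\ref{lem:canonical} and Nakayama's lemma, some element of $\omega_{R/I^{\nu}}$ of degree $h$ generates it at $\fp$. In the same way, some element of $\omega_{R/I_\mu}$ of degree $n+s+1-h$ generates it at $\fp$. Under \eqref{eq:linkage} these are represented by homogeneous elements
\[
f^*\in\langle\bg''\rangle:I^{\nu}\qquad\text{and}\qquad f\in\langle\bg'\rangle:I_\mu
\]
of $R$, with
\[
\deg f^*=h+(kw-|\nu|)-n=r-q\qquad\text{and}\qquad\deg f=(n+s+1-h)+|\mu|-n=q.
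\]
Their images in $A$ are annihilated by $I^{\nu}$ and $I_\mu$ respectively.

Next we show that $ff^*$ is non-zero in $B=R/\langle\bg',\bg''\rangle$. Choose minimal generators $\mathbf{y}'$ of $I_\mu R_\fp$ and $\mathbf{y}''$ of $I^{\nu}R_\fp$. These are regular sequences of the same lengths as $\bg'$ and $\bg''$. Together they generate $\fp R_\fp$ and have $kw-s=\dim R_\fp$ members, so they form a regular system of parameters. Write $\bg'=\Phi'\mathbf{y}'$ and $\bg''=\Phi''\mathbf{y}''$ with square matrices $\Phi'$ and $\Phi''$ over $R_\fp$.

Recall that if $\mathbf{a}=\Phi\mathbf{y}$ for two regular sequences of equal length in a Noetherian local ring, then $\langle\mathbf{a}\rangle:\langle\mathbf{y}\rangle=\langle\mathbf{a},\det\Phi\rangle$ \cite[\S2.3]{BH98}. By the choice of $f$ and $f^*$, there are therefore units $\xi',\xi''\in R_\fp$ with
\[
f\equiv\xi'\det\Phi'\pmod{\bg'}\qquad\text{and}\qquad f^*\equiv\xi''\det\Phi''\pmod{\bg''}.
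\]
The same fact, applied to the block diagonal matrix $\Phi'\oplus\Phi''$, shows that $\det\Phi'\det\Phi''$ generates the socle of the non-zero Artinian ring $B_\fp$. Hence $ff^*\neq0$ in $B_\fp$, and so also in $B$.

It remains to pass from $B$ to $A$. The product $ff^*$ lies in $J=(0:_B\fp)$. Since $\omega_{R/\fp}\cong(R/\fp)(-s-1)$, formula \eqref{eq:linkage} with $m=kw-s$ gives $J\cong(R/\fp)(-r)$. As $ff^*$ is a non-zero element of degree $r$, it generates $J$. Now $R/\fp$ is a maximal Cohen--Macaulay module over the Gorenstein ring $B$. So the formation of $J=\Hom_B(R/\fp,B)$ commutes with reduction modulo the regular sequence $g_{|\mu|},\ldots,g_{|\nu|}$ \cite[Proposition~3.3.3]{BH98}. Thus $J$ maps onto $(0:_A\fp)$. By Lemma~\ref{lem:linear-space} this is the socle of $A$, which is non-zero. Therefore $ff^*\neq0$ in $A$.
\end{proof}

\section{Vanishing via Bott's Theorem}\label{sec:bott}

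In this section $\K$ has characteristic zero. We compare $\Gr(k,n)$ with $\Gr(k-1,n-1)$, which has the same value of $w$. The induction ends at $\Gr(1,w+1)=\PP^w$, whose only non-zero Koszul group is $K_{0,0}=\K$. Put $N'=\binom{n-1}{k-1}$, so that $kN=nN'$.

\begin{prop}\label{prop:induction}
Let $k\geq2$, and suppose that $K_{P-q,q}(k,n)\neq0$. Then there are integers $a,b,j\geq0$ with $a+b=q$, $a\leq n-1$, and $j\leq P$, such that $K_{j-b,b}(k-1,n-1)\neq0$ and
\begin{align}
kP&\geq(a+1)(j+a),\label{eq:lower}\\
k(N-P)&\geq(n-a)(N'-j-a).\label{eq:upper}
\end{align}
Moreover, every $\bS_\beta E$ that occurs in $K_{P-q,q}(k,n)$ has $\beta_1\leq N'$.
\end{prop}

\begin{proof}
The last assertion is trivially true for $k=1$, so we may assume it for $\Gr(k-1,n-1)$.

Let $M$ be the kernel of $\Alt^kE\otimes\OO_G\to L$. The bundle $\Alt^PM$ has a right resolution with terms $\Alt^{P-t}R_1\otimes L^t$ for $t\geq0$, and these have no higher cohomology. Hence
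\[
K_{P-q,q}(k,n)\cong H^q(G,\Alt^PM).
\]

Let $\PP$ be the projective space of one-dimensional quotients of $E$, and let $\cR$ be the kernel of $E\otimes\OO_\PP\to\OO_\PP(1)$. Let $\sigma\colon F\to\PP$ be the Grassmann bundle of rank $k-1$ quotients of $\cR$, with relative Pl\"ucker bundle $L'$, and let $M'$ be the kernel of $\sigma^*\Alt^{k-1}\cR\to L'$. The flag variety $F$ is also a projective bundle $\pi\colon F\to G$, so pulling back along $\pi$ does not change cohomology. The evaluation map factors as
\[
\Alt^kE\otimes\OO_F\longrightarrow\sigma^*\big((\Alt^{k-1}\cR)(1)\big)\longrightarrow L'\otimes\sigma^*\OO(1)=\pi^*L,
\]
which gives an exact sequence
\[
0\longrightarrow\sigma^*\Alt^k\cR\longrightarrow\pi^*M\longrightarrow M'\otimes\sigma^*\OO(1)\longrightarrow0.
\]
We filter $\Alt^P\pi^*M$ accordingly and use the Leray spectral sequence for $\sigma$. This shows that each irreducible summand $\bS_\beta E$ of $K_{P-q,q}(k,n)$ occurs in some
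\[
H^a\Big(\PP,\ \Alt^{P-j}(\Alt^k\cR)\otimes R^b\sigma_*\Alt^jM'\otimes\OO(j)\Big),\qquad a+b=q,\quad0\leq j\leq P.
\]

The bundle $R^b\sigma_*\Alt^jM'$ is obtained by applying the polynomial representation $K_{j-b,b}(k-1,n-1)$, of degree $(k-1)j$, to $\cR$. So this representation is non-zero, and $\bS_\beta E$ occurs in $H^a(\PP,\bS_\gamma\cR\otimes\OO(j))$ for a partition $\gamma=(\gamma_1,\ldots,\gamma_{n-1})$ with $|\gamma|=kP-j$. The weights of the exterior algebra on $\Alt^k\K^{n-1}$ have entries at most $\binom{n-2}{k-1}$. With the inductive hypothesis this gives
\[
\gamma_1\leq\binom{n-2}{k-1}+\binom{n-2}{k-2}=N'.
\]

By Bott's theorem \cite[\S4.1]{Wey03}, the group $H^a(\PP,\bS_\gamma\cR\otimes\OO(j))$ is non-zero only if $0\leq a\leq n-1$ and the sequence
\[
(\gamma_1-1,\ldots,\gamma_a-1,\ j+a,\ \gamma_{a+1},\ldots,\gamma_{n-1})
\]
is weakly decreasing. In that case the group is irreducible and this sequence is its highest weight, so the sequence equals $\beta$. Thus $|\beta|=kP$ and $\beta_{a+1}=j+a$. Also $\beta_1\leq\max\{\gamma_1,j\}\leq N'$, because $M'$ has rank $N'-1$. It follows that
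\[
(a+1)(j+a)\leq kP\leq aN'+(n-a)(j+a).
\]
The first inequality is \eqref{eq:lower}. Subtracting the second from $kN=nN'$ gives \eqref{eq:upper}.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $q=u(s-1)+d$ with $0\leq d<u$. Then $\mu$ has $d$ parts equal to $s+1$ and $u-d$ parts equal to $s$. The hypotheses give $u\leq s\leq w$, with $s<w$ if $d>0$. So $\nu\subseteq\Pi$, and $\nu\setminus\mu$ consists of $s$ boxes in row $u+1$.

Put $h=u+1+s$. Every box of $\nu$ has $i+j\leq h$. A box outside $\mu$ has $i\geq u+1$ or $j\geq s+1\geq u+1$, and so it has $i+j\geq u+2=h-s+1$. The pair is therefore admissible, and its weight is $(u+1)s+d+1-h=q$.

By Lemma~\ref{lem:linear-space} and Proposition~\ref{prop:key}, we may apply Proposition~\ref{prop:criterion} to $U=(I^{\nu}A)_1$ and $U'=(I_\mu A)_1$. The values of $p_0$ and $p_1$ are given by \eqref{eq:dimensions}.
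\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $P=p+q$, and take $a,b,j$ as in Proposition~\ref{prop:induction}. For part (1) we divide \eqref{eq:upper} by $kN=nN'$ to get
\begin{equation}\label{eq:normalized}
1-\frac{P}{N}\geq\Big(1-\frac{a}{n}\Big)\Big(1-\frac{j}{N'}-\frac{a}{N'}\Big).
\end{equation}
If $k=2$ then $j=b=0$, $a=q$, and $N'=w+1$, and the claim follows.

Let $k\geq3$, and put $y=a/(w+1)$ and $z=1-b/(w+1)$. We must show that $1-P/N\geq(z-y)^2$. By induction $1-j/N'\geq z^2$. Since $N'\geq\binom{w+2}{2}$ we have $a/N'\leq2y/(w+2)$, and clearly $1-a/n\geq1-y>0$. By \eqref{eq:normalized} it suffices to show that
\[
(1-y)\Big(z^2-\frac{2y}{w+2}\Big)-(z-y)^2=y\Big[z(1-z)+(z-y)-\frac{2(1-y)}{w+2}\Big]
\]
is non-negative. If $b=0$, the bracket equals $(1-y)w/(w+2)$. If $b\geq1$, then $b\leq q\leq w$ gives
\[
z(1-z)+(z-y)\geq\frac{w}{(w+1)^2}+\frac{1}{w+1}\geq\frac{2}{w+2}.
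\]
This proves (1).

For part (2) we apply Proposition~\ref{prop:induction} repeatedly. This gives integers $0=P_1\leq P_2\leq\cdots\leq P_k=P$ and $a_2,\ldots,a_k\in[0,n-1]$ with $a_2+\cdots+a_k=q$ and
\[
iP_i\geq(a_i+1)(P_{i-1}+a_i)\qquad\text{for }2\leq i\leq k.
\]
At least $u$ indices have $a_i\geq t/k$, since otherwise the sum would be less than $(u-1)(n-1)+t$. At the first of them $P_i\geq t^2/k^3$. At each later one $P_i\geq(t/k^2)P_{i-1}$. Hence $P\geq t^{u+1}/k^{2u+1}$.
\end{proof}

Before proving the corollaries we simplify the bounds of Theorem~\ref{thm:main}. Given $1\leq q\leq r$, set
\begin{equation}\label{eq:parameters}
u=\Big\lceil\frac{q}{w-1}\Big\rceil,\qquad t=u(w-1)-q,\qquad e=\Big\lceil\frac{t}{u}\Big\rceil.
\end{equation}
Theorem~\ref{thm:main} applies because $u\leq k-1\leq w-1$. The smallest part of $\mu$ is $w-e$, and $\nu$ has $u+1$ rows. Therefore
\begin{equation}\label{eq:simple-bounds}
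p_0\leq\binom{w+u+1}{u+1}\leq\Big(\frac{k}{n}\Big)^{k-1-u}N\leq\varepsilon_qN\qquad\text{and}\qquad p_1\geq N-\#\{\lambda\mid\lambda_u\geq w-e\}-kw,
\end{equation}
where we used that $k-1-u=\lfloor(r-q)/(w-1)\rfloor$. Note also that $kw=O(N/n)$ when $3\leq k\leq n/2$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For part (1) we may assume $q^*\geq w-1$, as otherwise $\varepsilon_q=1$. If $w-1$ divides $q$, then $e=0$ and
\[
\#\{\lambda\mid\lambda_u=w\}=\binom{n-u}{k-u}\leq\Big(\frac{k}{n}\Big)^uN\leq\varepsilon_qN,
\]
so the claim follows from \eqref{eq:simple-bounds}.

Suppose that $w-1$ does not divide $q$. Let $u',t',e'$ be the numbers \eqref{eq:parameters} for the row $r-q$, and let $[p_0',p_1']$ be the corresponding range. Then $u,u'\geq2$, $u+u'=k$, and $t+t'=w-1$. In particular
\begin{equation}\label{eq:e-bound}
2e+2e'\leq(t+1)+(t'+1)=w+1.
\end{equation}
By \eqref{eq:duality}, row $q$ is non-zero on both $[p_0,p_1]$ and $[c-p_1',c-p_0']$, and $p_0+p_0'\leq2\varepsilon_qN$. It remains to show that $c-p_1'-p_1\leq O(N/n)$. Set
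\[
\cA=\{\lambda\mid\lambda_u\geq w-e\}\qquad\text{and}\qquad\cB=\{\lambda\mid\lambda_{u+1}\leq e'\}.
\]
Taking complements in $\Pi$ identifies $\cB$ with $\{\lambda\mid\lambda_{u'}\geq w-e'\}$. So by \eqref{eq:simple-bounds} it is enough to bound
\[
\#\cA+\#\cB-N=\#(\cA\cap\cB)-\#\{\lambda\mid\lambda\notin\cA\cup\cB\}
\]
from above by $O(N/n)$.

For $x,y\geq0$ with $x+y\leq w$, the number of partitions with $\lambda_u=w-x$ and $\lambda_{u+1}=y$ is
\[
\phi(x,y)=\binom{x+u-1}{u-1}\binom{y+u'-1}{u'-1},
\]
which increases with $x$ and with $y$. The set $\cA\cap\cB$ corresponds to the pairs with $x\leq e$ and $y\leq e'$. The complement of $\cA\cup\cB$ corresponds to the pairs with $x>e$ and $y>e'$. By \eqref{eq:e-bound}, translation by $(e+1,e'+1)$ sends a pair of the first kind to a pair of the second kind whenever $x+y\leq e+e'-3$. This leaves at most six pairs. Each of them has $x+y\leq(w+1)/2$, so comparing with $\phi(x+i,y)$ for $0\leq i\leq w-x-y$ gives $\phi(x,y)\leq2N/(w+1)$. Hence $\#\cA+\#\cB-N\leq12N/(w+1)$, which proves (1).

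For part (2), note that each value of $\lfloor q^*/(w-1)\rfloor$ occurs for at most $2(w-1)$ rows. By (1) and $k/n\leq1/2$, the proportion of zero entries is at most
\[
\frac{2(w-1)}{r+1}\sum_{i\geq0}2^{1-i}+O(1/n)=O(1/k).
\]
On the other hand, by Theorem~\ref{thm:vanishing}(1) the rows with $q\leq(w+1)/2$ vanish for $p>3N/4$. Since $r+1\leq kw$, the proportion of zero entries is at least $(1/4-O(1/n))/(2k)$. This gives the lower bound for all but finitely many pairs $(k,n)$. For those pairs the proportion is still positive, since $K_{1,0}(k,n)=0$.

For part (3), recall from Stirling's formula that $\log\binom{m}{p}=mH(p/m)+O(\log m)$, where $H$ is the entropy function, which is uniformly continuous on $[0,1]$. So changing both arguments of $\binom{N}{p}$ by $o(N)$ changes its logarithm by $o(N)$. By \eqref{eq:koszul},
\[
\dim K_{p,q}(k,n)\leq\binom{c}{p}\dim A=\binom{c}{p}\deg G\leq\binom{N}{p}(kw)!,
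\]
and $\log(kw)!=o(N)$. This is the upper bound.

For the lower bound we may assume $q\geq r/2$ by \eqref{eq:duality}, so that $u\geq(k-1)/2$. By Theorem~\ref{thm:main} it suffices to show that $p_0=o(N)$ and $p_1=N-o(N)$, because then $\log\binom{N}{p}=o(N)$ for $p$ outside $[p_0,p_1]$. The estimate for $p_0$ is in \eqref{eq:simple-bounds}. For $p_1$, view a uniformly random partition as a lattice path with $n$ steps, starting at the top right corner of $\Pi$. Then $\lambda_u\geq w-e$ exactly when at least $u$ of the first $u+e$ steps are vertical. The number of vertical steps among these is hypergeometric, so its variance is at most its mean. Since $e\leq w/u+1$, the mean is $(u+e)k/n\leq u/2+4$. By Chebyshev's inequality the probability that $\lambda_u\geq w-e$ is $O(1/u)$, which tends to $0$. Thus $p_1=N-o(N)$ by \eqref{eq:simple-bounds}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
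For part (1) we may assume $q=q^*$ by \eqref{eq:duality}, so that $q/n\to\alpha$. Along those $n$ with $q\geq w-1$, Corollary~\ref{cor:main}(1) gives $\rho_q(k,n)\to1$. Along those with $q<w-1$, Theorem~\ref{thm:main} with $u=1$ gives
\[
p_1-p_0=\binom{q+k}{k}-\binom{q+2}{2}=(\alpha^k+o(1))N,
\]
and Theorem~\ref{thm:vanishing}(1) gives $\rho_q(k,n)\leq1-(1-\alpha)^2+o(1)$. All the claims in (1) follow.

For part (2) let $u=\lceil\tau\rceil$. For large $n$ this is the value of $u$ in \eqref{eq:parameters}, so row $q$ has a non-zero entry with $p\leq\binom{w+u+1}{u+1}$. Moreover $q=(u-1)(n-1)+t$ with $t/n\to\tau-u+1>0$. By Theorem~\ref{thm:vanishing}(2), every non-zero entry of the row has $p\geq t^{u+1}/k^{2u+1}-q$. Both bounds have order $n^{u+1}$.
\end{proof}

\begin{thebibliography}{GKR07}

\bibitem[Bru19]{Bru19} J.~Bruce, \emph{Asymptotic syzygies in the setting of semi-ample growth}, arXiv preprint, 2019.

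\bibitem[BH98]{BH98} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1998.

\bibitem[BV88]{BV88} W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Mathematics 1327, Springer, 1988.

\bibitem[DEP82]{DEP82} C.~De~Concini, D.~Eisenbud, and C.~Procesi, \emph{Hodge algebras}, Ast\'erisque 91, 1982.

\bibitem[EEL16]{EEL16} L.~Ein, D.~Erman, and R.~Lazarsfeld, \emph{A quick proof of nonvanishing for asymptotic syzygies}, Algebr. Geom. \textbf{3} (2016), 211--222.

\bibitem[EL12]{EL12} L.~Ein and R.~Lazarsfeld, \emph{Asymptotic syzygies of algebraic varieties}, Invent. Math. \textbf{190} (2012), 603--646.

\bibitem[EY18]{EY18} D.~Erman and J.~Yang, \emph{Random flag complexes and asymptotic syzygies}, Algebra Number Theory \textbf{12} (2018), 2151--2166.

\bibitem[GKR07]{GKR07} A.~L.~Gorodentsev, A.~S.~Khoroshkin, and A.~N.~Rudakov, \emph{On syzygies of highest weight orbits}, Amer. Math. Soc. Transl. Ser.~2 \textbf{221} (2007), 79--120.

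\bibitem[Hoc73]{Hoc73} M.~Hochster, \emph{Grassmannians and their Schubert subvarieties are arithmetically Cohen--Macaulay}, J. Algebra \textbf{25} (1973), 40--57.

\bibitem[JPW81]{JPW81} T.~J\'ozefiak, P.~Pragacz, and J.~Weyman, \emph{Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices}, Ast\'erisque \textbf{87--88} (1981), 109--189.

\bibitem[Man96]{Man96} L.~Manivel, \emph{On the syzygies of flag manifolds}, Proc. Amer. Math. Soc. \textbf{124} (1996), 2293--2299.

\bibitem[Par22]{Par22} J.~Park, \emph{Asymptotic vanishing of syzygies of algebraic varieties}, Comm. Amer. Math. Soc. \textbf{2} (2022), 133--148.

\bibitem[Rai16]{Rai16} C.~Raicu, \emph{Representation stability for syzygies of line bundles on Segre--Veronese varieties}, J. Eur. Math. Soc. \textbf{18} (2016), 1201--1231.

\bibitem[Sta12]{Sta12} R.~P.~Stanley, \emph{Enumerative combinatorics, Volume 1}, second ed., Cambridge University Press, 2012.

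\bibitem[Wey03]{Wey03} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
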